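\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\def\F{\mathbb F}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\T{\mathbb T}
\def\SL{\mathrm{SL}}\def\GL{\mathrm{GL}}\def\PSL{\mathrm{PSL}}
\def\Sym{\mathrm{Sym}}\def\Ha{\mathrm{Ha}}

\begin{document}

\title{Equidistribution of the partition function along prime squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p(n)$ be the partition function, and let $M$ have no prime factor up to $23$. We show that, for a suitable integer $R$ independent of $r$, every congruence
$$p\left(\frac{23R^2\ell^2+1}{24}\right)\equiv r \pmod M$$
holds for a set of primes $\ell$ of density at least $1/(5M)$. The distribution approaches the uniform one faster than any power of the least prime factor of $M$, however many prime factors $M$ has and whatever their exponents.
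\end{abstract}

\maketitle

\section{Introduction}

Let $p(n)$ be the number of partitions of $n$. Much of the work on Ramanujan's congruences is directed at one question: how are the values $p(n)$ distributed modulo an integer $M$?

Newman \cite{N} conjectured that every residue occurs infinitely often. Ono \cite{O} proved that $p(n)$ vanishes modulo each prime $m\ge5$ on arithmetic progressions built from certain auxiliary primes $\ell$. Yang \cite{Y} showed, for $m\ge13$, that every prime $\ell\ne2,3,m$ can serve, also modulo powers of $m$. Ahlgren and Boylan \cite{AB} proved Newman's conjecture for powers of primes $m\ge 5$. Choi \cite{C} has recently proved it for all $M$ prime to $6$.

Choi's proof produces, for each residue $r$, a multiplier depending on $r$ and a positive proportion of primes $\ell$. It does not compare the frequencies of different residues along one sequence. In this article we show that along one sequence they are very nearly equal.

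\begin{Theorem}\label{t1}
Let $M>1$ have no prime factor up to $23$. There is an integer $R$, composed of primes dividing $M$, such that for every $r$ the primes $\ell$ with
$$p\left(\frac{23R^2\ell^2+1}{24}\right)\equiv r\pmod M$$
have a natural density $\delta(r)\ge 1/(5M)$. Moreover, if $m_0$ is the least prime factor of $M$, then
$$\sum_{r\bmod M}\left|\delta(r)-\frac1M\right|\le C\exp(-cm_0^{1/4})$$
with absolute constants $C,c>0$. If every prime factor of $M$ is a quadratic non-residue modulo $23$, one may take $R=1$.
\end{Theorem}

For instance, $p((23\ell^2+1)/24)$ takes each value modulo $37^i$ with density at least $\frac{36}{37}\cdot37^{-i}$, for every $i$. We know of no earlier result of this kind for $p(n)$. The full statements are in Section 3, and Section 7 treats several partition numbers at once.

The theorem falls short of the main open problems. It concerns a thin sequence, so it does not give the densities among all $n$ discussed in \cite{AO}. It also says nothing modulo $2$ or $3$.

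\smallskip\noindent{\bf Notations.}
Put $\chi=\left(\frac{-23}\cdot\right)$ and $\varepsilon=\left(\frac{12}\cdot\right)$, and write
$$P(k)=p\left(\frac{23k^2+1}{24}\right),\qquad (k,6)=1.$$
We call a prime $m$ \emph{split} if $\chi(m)=1$ and \emph{inert} if $\chi(m)=-1$. The $n$th coefficient of $f$ is $a_n(f)$, a bar denotes reduction modulo $m$, and $\Theta=q\,d/dq$. The Hasse invariant is $\Ha$. The cyclotomic character modulo $m$ is $\omega$, and $\omega_2$ is a fundamental character of level two. For the standard theory of modular forms modulo $m$ and their filtrations, see \cite{E}.

\section{Works of Choi \cite{C}, L\"obrich--Schwagenscheidt \cite{LS}, and Yang \cite{Y}}

Ono's method replaces part of the generating function of $p(n)$ by a cusp form of half-integral weight. Choi applies the Shimura lift at the square class of $23$, with the following outcome.

\begin{Lemma}[{\cite[Proposition 2.1, Lemma 2.2]{C}}]\label{choi}
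Let $m\ge5$ be prime and $a\ge1$. There are an integer $\lambda\ge2$ with $\varphi(m^a)\mid\lambda+1$ and a form $h\in S^{\rm new}_{2\lambda}(\Gamma_0(6))$ with integer coefficients, such that the following holds for $j\ge1$, and also for $j=0$ if $m$ is inert. The form $h_j=\varepsilon(m)^jh|T_m^j$ satisfies
$$a_n(h_j)\equiv\sum_{dk=n}\chi(d)d^{\lambda-1}\varepsilon(k)P(m^jk)\pmod{m^a}.$$
Consequently, for $(k,6m)=1$,
$$\varepsilon(k)P(m^jk)\equiv a_1(h_j|W_k)\pmod{m^a},\qquad W_k=\sum_{d\mid k}\mu(d)\chi(d)d^{\lambda-1}T_{k/d}.$$
\end{Lemma}

The operators $W_k$ are multiplicative in $k$. For a prime $s\nmid6m$ they satisfy
$$W_{s^{e+1}}=T_sW_{s^e}-s^{2\lambda-1}W_{s^{e-1}}\qquad(e\ge1).$$
As in Yang's periodicity theorem, the companion matrix of this recursion is invertible modulo $m^a$. Hence $W_{s^e}$ is purely periodic in $e$ modulo $m^a$.

Following Choi, let $R$ be the $B$th power of the product of the split primes dividing $M$, where $B>0$ is even and divisible by all the relevant periods. Then for each $m^a\,\|\,M$ we have
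\begin{equation}\label{R}
P(Rk)\equiv P(m^jk)\pmod{m^a}\qquad\text{for }(k,6M)=1,
\end{equation}
with $j=B$ if $m$ is split and $j=0$ if $m$ is inert. We keep these values of $R$ and $j$ throughout.

The numbers $P(k)$ also appear in a single meromorphic form.

\begin{Lemma}[{\cite[Proposition 1.7]{LS}; see \cite[Section 3.2]{C}}]\label{LS}
The series
$$F=\sum_{n\ge1}\Big(n\sum_{dk=n}\chi(d)k^2\varepsilon(k)P(k)\Big)q^n$$
is a meromorphic modular form of weight $4$ on $\Gamma_0(6)$ that vanishes at the cusps. It has between one and twelve poles on $X_0(6)$, all at CM points of discriminant $-23$. At each pole $z_0$,
$$\lim_{z\to z_0}(2\pi i)^2(z-z_0)^2F(z)=\pm\frac1{23}.$$
\end{Lemma}

We call this limit the \emph{double residue}. From the coefficients we read off that $F|U_2=2F$ and $F|U_3=3F$, and that
\begin{equation}\label{theta}
\bar F=\Theta^3\bar h_0\qquad\text{if $m$ is inert.}
\end{equation}
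For split primes, Choi found a substitute for \eqref{theta}.

\begin{Lemma}[{\cite[Section 3.1, Lemma 3.3]{C}}]\label{split}
Let $m$ be split. Then $g=\bar h_1$ is a cusp form modulo $m$ of weight $m-3$ on $\Gamma_0(6)$, with $g|U_2=g/4$ and $g|U_3=g/9$. The weight $4$ form $H=m^{-3}(F|T_m-mF)$ has integer coefficients, and
$$\bar H=\bar F^m+\varepsilon(m)\Theta^3g.$$
\end{Lemma}

\section{Statements of main results}

From now on $M$ is as in Theorem \ref{t1}. For $m^a\,\|\,M$, let $\T_m$ be the $\Z_m$-algebra generated by the $T_n$ with $(n,6m)=1$ on the space in Lemma \ref{choi}. Set
$$\Lambda_m(T)=a_1(h_j|T),\qquad J_m=\{T\in\T_m:\ \Lambda_m(T\,\T_m)\subset m\Z_m\}.$$
Let $t_m:G_\Q\to\T_m$ be the trace of the Galois representations attached to the newforms, so that $t_m(\mathrm{Frob}_\ell)=T_\ell$.

Let $A_m$ be the product of those local factors of $\T_m/J_m$ whose residual representation is absolutely irreducible. By \cite{Ca}, there is a representation $\rho_m:G_\Q\to\GL_2(A_m)$ with trace $t_m$ and determinant $\omega^{-3}$.

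Let $N\subset G_\Q$ be the common kernel of all abelian characters and of all residually reducible $m$-adic representations attached to these newforms, for $m\mid M$. The group $G_\Q/N$ is prosolvable. Finally, put
$$I_m=\{1\}\cup\{n\ge1:\ (n,6)=1,\ 2116\,n^4<m\},\qquad d(m)=|I_m|.$$

\begin{Theorem}\label{t2}
{\rm(a)} The $T_n$ with $n\in I_m$ are linearly independent over $\F_m$ in $A_m$. In particular, $|A_m|\ge m^{d(m)}$.

{\rm(b)} The representations $\rho_m$ map $N$ onto $\prod_{m\mid M}\SL_2(A_m)$.
\end{Theorem}

Theorem \ref{t2} concerns only reductions modulo primes. It nevertheless controls all prime powers, with no loss.

\begin{Theorem}\label{t3}
For every $r$, the primes $\ell$ with $P(R\ell)\equiv r\pmod M$ have a natural density $\delta(r)$, and
$$\delta(r)\ge\frac1M\prod_{m\mid M}\left(1-m^{-d(m)}\right).$$
\end{Theorem}

\begin{Corollary}\label{cor}
Fix $s\ge1$. For a set of primes $\ell$ of density one, at least $s$ primes divide $p((23\ell^2+1)/24)$ exactly once. In particular, these partition numbers are almost never prime.
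\end{Corollary}

\section{Proof of Theorem \ref{t2}}

Fix $m\mid M$ and put $L=\max I_m$. We first show that the poles of the Hecke translates of $F$ survive reduction.

\begin{Lemma}\label{pole}
Let $G=\sum_{n\in I_m}c_nF|T_n$, with integers $0\le c_n<m$ not all zero. Then $\bar G$ has a double pole at the reduction of a point with CM by $\Q(\sqrt{-23})$. All its poles have order at most $2$, and it has at most $24L^2$ zeros away from the cusps.
\end{Lemma}

\begin{proof}
Let $S$ consist of $0$, $1728$, and the singular moduli of discriminants $-23n^2$ with $n\in I_m$. We claim that the elements of $S$ are distinct modulo any prime above $m$.

If $L=1$, this follows from \cite{GZ}, by which only primes up to $23$ divide their differences. If $L>1$, then $m>4\Delta\Delta'$ for any two of the discriminants $\Delta,\Delta'$ involved. Suppose two of the curves have the same reduction. Its endomorphism ring then contains $\alpha,\beta$ with $\alpha^2=\Delta$ and $\beta^2=\Delta'$. If these commute, both curves are the same canonical lift \cite{G}. Otherwise the reduction is supersingular, and $\alpha\beta-\beta\alpha$ has positive norm at most $4\Delta\Delta'$. This is impossible, since the norm of a commutator in that ring is divisible by $m$. The claim follows.

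Let $n$ be the largest index with $c_n\ne0$. Choose a point $z_0$ of conductor $n$ that is $n$-isogenous to a pole of $F$. Exactly one $n$-isogeny from $z_0$ leads to a curve of conductor $1$, and no isogeny of smaller degree does. So the double residue of $G$ at $z_0$ is $\pm nc_n/23$.

Put $\Pi(x)=\prod_{y\in S}(x-y)$, and let $\mathbf j$ be the modular invariant. The function $G\,\Pi(\mathbf j)^2/(\Theta\mathbf j)^2$ is holomorphic on the upper half-plane and has integer coefficients. It is therefore regular on $Y_0(6)$ over $\Z_{(m)}$. Its value at $z_0$ is
$$\pm nc_n\,\Pi'(\mathbf j(z_0))^2/23,$$
which is a unit at $m$. Hence $\bar G$ has a double pole at the reduction of $z_0$.

Finally, $G$ has at most $12\sum_{n\le L}\sigma_1(n)\le12L^2$ poles. They have order at most $2$ and distinct reductions. A form of weight $4$ on $\Gamma_0(6)$ has divisor of degree $4$, and $\bar G$ vanishes at the four cusps. This gives the remaining assertions.
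\end{proof}

\begin{proof}[Proof of {\rm(a)} for inert $m$]
The CM points above have supersingular reduction. Thus $\Ha^2\bar F$ is a cusp form of weight $2m+2$. Let $V$ be the Hecke module it generates. By \eqref{theta}, $\T_m/J_m$ acts faithfully on $V$, with $T_n$ acting as $n^{-3}T_n$. Let $V_{\rm red}$ be the part of $V$ belonging to reducible systems of eigenvalues.

We claim that the forms in $V_{\rm red}$ vanish at all supersingular points. This suffices, because a linear relation among the $T_n$ in $A_m$ would give $\Ha^2\bar G\in V_{\rm red}$ for some $G$ as in Lemma \ref{pole}.

Let $\mathcal W_k$ be the space of weight $k$ forms on the supersingular locus of $X_0(6)$. Suppose the claim fails. Then $\mathcal W_{2m+2}$ contains a reducible system with $U_2=2$ and $U_3=3$. Division by $E_{m+1}$ gives a reducible system in $\mathcal W_{m+1}$ with $U_2=U_3=1$; see \cite[Section 7]{E}.

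The cokernel of the restriction map $S_{m+1}\to\mathcal W_{m+1}$ embeds in $H^1(X_0(6),\Omega^1)$, where $U_2$ acts as $2$. So the system belongs to a cusp form $f\neq0$ of weight $m+1$.

The two characters in its representation are unramified outside $m$, as the level is squarefree. By \cite[Theorems 2.5, 2.6]{E} they are $1$ and $\omega$. Now consider
$$E=-\tfrac1{24}\big(E_2(z)-2E_2(2z)-3E_2(3z)+6E_2(6z)\big)=-\tfrac1{12}+q+\cdots,$$
a form of weight $2$ with the same eigenvalues away from $m$. We have $\Theta(f-a_1(f)\bar E)=0$. A non-zero form killed by $\Theta$ has filtration divisible by $m$, whereas the only possible filtrations here are $2$ and $m+1$. Thus $f=a_1(f)\bar E$. The constant terms then give $f=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(a)} for split $m$]
We extend Choi's proof that $\bar h_j\ne0$ to Hecke translates. Let $\mathcal V$ be the space of cusp forms modulo $m$ of weight $m-3$ on which $U_2=1/4$ and $U_3=1/9$. Its non-zero elements have filtration $m-3$, so $\Theta$ is injective on it.

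We check that $U_m$ is also injective on $\mathcal V$. Suppose $f\ne0$ and $f|U_m=0$, so that $\Theta^{m-1}f=f$. The filtration of $\Theta^3f$ is $4m$. That of $\Theta^4f$ is $5m+1-s(m-1)$ with $1\le s\le5$. If $s\le4$, each of the next $m-5$ applications of $\Theta$ raises the filtration, contrary to $\Theta^{m-1}f=f$.

Hence $\Theta^4f$ is a cusp form of weight $6$ with $U_2=4$ and $U_3=9$. However, the newform in $S_6(\Gamma_0(6))$ has $U_3=-9$, and the oldforms satisfy $U_2^2+6U_2+32=0$. Neither matches modulo $m$.

Since $\bar h_j=\pm g|U_m^{j-1}$, it follows that $J_m$ is the annihilator of $g$. It also follows that every system in $\mathcal V$ is ordinary. A reducible one would be $1\oplus\omega^{-3}$. That is impossible, because $U_2=1/4$ must be an eigenvalue of $\mathrm{Frob}_2$. So $A_m=\T_m/J_m$.

Suppose that $\sum c_nn^3T_n$ kills $g$, with $c_n$ and $G$ as in Lemma \ref{pole}. Put $H'=\sum c_nH|T_n$. Lemma \ref{split} gives
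$$\bar G^m=\Ha^4\,\bar H'.$$
All poles of $G$ and $H'$ have ordinary reduction. Thus $\bar G$ vanishes at all $m-1$ supersingular points of $X_0(6)$. As $m-1>24L^2$, this contradicts Lemma \ref{pole}.
\end{proof}

For part (b) we follow the methods of Ribet \cite{Ri} and Boston \cite{Bo}. Large Galois images were applied to partition congruences in \cite{AAT}.

\begin{Lemma}\label{twist}
Let $\bar\rho,\bar\rho'$ arise from $\rho_m$ through homomorphisms $A_m\to\bar\F_m$. If $\bar\rho'\cong\bar\rho\otimes\psi$, then $\psi=1$. Moreover, $\bar\rho(N)$ is conjugate to $\SL_2(k)$, where $k$ is the field generated by the traces of $\bar\rho$.
\end{Lemma}

\begin{proof}
We first describe $\bar\rho\otimes\omega^3$ on inertia at $m$. For split $m$ its characters are $1$ and $\omega^3$.

For inert $m$ it occurs in weight $2m+2$. The constituents of $\Sym^{2m}\F_m^2$ are
$$\Sym^2,\qquad \Sym^{m-3}\otimes{\det}^2,\qquad \Sym^{m-1}\otimes\det.$$
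By \cite{AS}, $\bar\rho\otimes\omega^3$ is therefore the twist by $\omega^i$ of a representation of weight $w$, where $(w,i)$ is $(4,0)$, $(m-1,2)$ or $(m+1,1)$.

In all cases, \cite[Theorems 2.5, 2.6]{E} show that both inertial characters have the form $\omega_2^{x+ym}$ with $0\le x,y\le3$. Their ratio has order at least $(m-1)/3>5$.

Now let $\bar\rho'\cong\bar\rho\otimes\psi$. The determinants give $\psi^2=1$. Inertia at $2$ and $3$ is unipotent, so $\psi$ is unramified outside $m$. The shape of the inertial characters excludes $\psi=\omega^{(m-1)/2}$. Hence $\psi=1$.

In particular $\bar\rho$ is not dihedral. By Dickson's theorem, its projective image is $\PSL_2(k_0)$ or $\mathrm{PGL}_2(k_0)$ for some finite field $k_0$. An automorphism of $\bar\F_m/k_0$ sends $\bar\rho$ to a twist of itself, hence to $\bar\rho$. Thus $k=k_0$. Since $\SL_2(k)$ is perfect and $G_\Q/N$ is prosolvable, the last assertion follows.
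\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Let $A$ be a local factor of $A_m$, with maximal ideal $\mathfrak n$ and residue field $k$. The image of $N$ in $\SL_2(A/\mathfrak n^2)$ maps onto $\SL_2(k)$. Its kernel is therefore $\mathfrak{sl}_2(k)\otimes U$ for a $k$-subspace $U\subset\mathfrak n/\mathfrak n^2$.

Suppose $U$ is a proper subspace. Then $A$ has a quotient $k[x]/(x^2)$ over which the image of $N$ is isomorphic to $\SL_2(k)$. Since $H^1(\SL_2(k),\mathfrak{sl}_2(k))=0$ by \cite[Lemma 2.48]{DDT}, we may conjugate this image to $\SL_2(k)$ itself. The image of $G_\Q$ normalizes it and has determinants in $\F_m$, so it lies in $\GL_2(k)$. This contradicts the fact that traces generate $A$.

So $N$ maps onto $\SL_2(A/\mathfrak n^2)$. Taking commutators fills each further layer $\mathfrak{sl}_2(k)\otimes\mathfrak n^i/\mathfrak n^{i+1}$. Hence $N$ maps onto $\SL_2(A)$.

These groups are perfect, so by \cite[Lemma 3.3]{Ri} it remains to prove surjectivity onto each product of two local factors. The only simple quotient of $\SL_2(A)$ is $\PSL_2(k)$. If surjectivity fails, Goursat's lemma shows that the two factors have the same characteristic. It also shows that their projective residual representations agree on $N$, after conjugation and a field isomorphism.

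The image of $N$ has trivial centralizer, so these projective representations agree on $G_\Q$. By Lemma \ref{twist}, the two factors coincide.
\end{proof}

\section{Proofs of Theorem \ref{t3}, Theorem \ref{t1}, and Corollary \ref{cor}}

The passage from $m$ to $m^a$ rests on lifting unipotent matrices to Galois elements that are exactly unipotent.

\begin{Lemma}\label{unip}
Let $m\mid M$ and $x\in A_m$. There is $u\in N$ with $\rho_m(u)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ that is unipotent in every two-dimensional $m$-adic representation of $G_\Q$. It is trivial in every two-dimensional $m'$-adic representation with $m'\ne m$.
\end{Lemma}

\begin{proof}
Let $\alpha\in\Z_m^\times$ have order $m-1$. Form the profinite group
$$\Gamma=\Z_m\rtimes\prod_{s\ne m}\Z_s,$$
where the generator of the second factor acts by $\alpha^2$. All its Sylow subgroups are procyclic and torsion-free. So $\Gamma$ has cohomological dimension $1$ and is projective \cite[I.5.9]{S}.

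Map its two generators to $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $\mathrm{diag}(\alpha,\alpha^{-1})$ in $\SL_2(A_m)$. By Theorem \ref{t2}(b), this homomorphism lifts to $N$. Let $u$ be the image of the first generator. It generates a pro-$m$ group and is conjugate to $u^{\alpha^2}$.

In any of the representations considered, $u$ has determinant $1$. Let its eigenvalues be $\beta^{\pm1}$. They lie in a pro-$m$ group, and $\beta^{\alpha^2}\in\{\beta,\beta^{-1}\}$. Since $\alpha^2\pm1$ are units of $\Z_m$, we get $\beta=1$.

In an $m'$-adic representation, a pro-$m$ group has finite image. There the unipotent element $u$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\kappa$ be the cyclotomic character modulo $M$. Define a continuous class function $\Phi:G_\Q\to\Z/M$ by
$$\Phi(\sigma)\equiv\varepsilon(\sigma)\,\Lambda_m\big(t_m(\sigma)-\chi(\sigma)\kappa(\sigma)^{-2}\big)\pmod{m^a}$$
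for each $m^a\,\|\,M$. By Lemma \ref{choi} and \eqref{R}, we have $\Phi(\mathrm{Frob}_\ell)\equiv P(R\ell)$ for $\ell\nmid 6\cdot23M$. By Chebotarev's theorem, $\delta(r)$ exists and is the Haar measure of $\Phi^{-1}(r)$.

Consider a tuple $c=(c_m)_{m\mid M}$ with $0\ne c_m\in A_m$. Let $\Omega_c$ be the set of $\sigma$ such that $\rho_m(\sigma)$ has lower left entry $c_m$ for every $m$. We claim that $\Phi$ is exactly equidistributed on $\Omega_c$.

Fix $m$. By the definition of $J_m$, there is $x\in A_m$ with $\Lambda_m(c_mx)\ne0$ in $\F_m$. Take $u$ from Lemma \ref{unip}. Right multiplication by $u$ preserves $\Omega_c$ and its measure. Since $u$ is unipotent in the representation of every newform,
\begin{equation}\label{affine}
t_m(\sigma u^n)=t_m(\sigma)+n\big(t_m(\sigma u)-t_m(\sigma)\big)\quad\text{in }\T_m.
\end{equation}
For $\sigma\in\Omega_c$, the difference on the right has image $c_mx$ in $A_m$. Its image in the other factors of $\T_m/J_m$ is zero, because $u\in N$. Thus $\Lambda_m$ sends it to a unit.

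It follows that $\Phi(\sigma u^n)$ runs once through the residues modulo $m^a$ for $0\le n<m^a$, while staying constant modulo $M/m^a$. So on $\Omega_c$ the $m$-component of $\Phi$ is uniform and independent of the other components. This holds for each $m$, which proves the claim.

It remains to measure the union of the sets $\Omega_c$. By Theorem \ref{t2}(b), the first columns of the $\rho_m(\sigma)$ are independent and uniform among unimodular vectors. In a local factor $(A,\mathfrak n)$, the second entry takes any given value in $\mathfrak n$ with probability
\begin{equation}\label{prob}
\frac{|A|-|\mathfrak n|}{|A|^2-|\mathfrak n|^2}<\frac1{|A|}.
\end{equation}
Hence the union has measure at least $\prod_{m\mid M}(1-|A_m|^{-1})$. Theorem \ref{t2}(a) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We always have $d(m)\ge1$, and $d(m)\ge2$ for $m>2116\cdot5^4=1322500$. The explicit Mertens estimate of \cite{RS} gives
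$$\prod_{23<m\le1322500}(1-m^{-1})>0.24.$$
The product of $1-m^{-2}$ over the larger primes exceeds $0.99$. So $\delta(r)\ge1/(5M)$.

Since the $\delta(r)$ sum to $1$, Theorem \ref{t3} also gives
$$\sum_{r\bmod M}|\delta(r)-1/M|\le2\sum_{m\mid M}m^{-d(m)}.$$
The second assertion follows because $d(m)\gg m^{1/4}$. If all prime factors of $M$ are inert, then $R=1$ by construction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\epsilon>0$. Let $M$ be the product of $m^2$ over the inert primes $m\in[y,z]$. Choose $y>23$ so that the error in Theorem \ref{t1} is below $\epsilon$ for every $z$.

The sum of $1/m$ over inert primes diverges. So for large $z$, a uniformly random class modulo $M$ is divisible exactly once by at least $s$ of these primes with probability above $1-\epsilon$. The same then holds for $P(\ell)$ with density above $1-2\epsilon$.
\end{proof}

\section{Examples}

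\begin{Example}
The inert primes between $23$ and $100$ are
$$37,\ 43,\ 53,\ 61,\ 67,\ 79,\ 83,\ 89,\ 97.$$
Take $M=37^a43^b$. For all $a,b$ and $r$, the congruence $p((23\ell^2+1)/24)\equiv r\pmod M$ holds with density at least
$$\frac{36}{37}\cdot\frac{42}{43}\cdot\frac1M>\frac{0.95}M.$$
\end{Example}

\begin{Example}
Small primes can behave differently. Modulo $5$, the part of $1/\eta(24z)$ with exponents $n$ satisfying $\left(\frac{-n}5\right)=-1$ is congruent to $\eta(24z)^{23}$; see \cite[Section 2]{ABR}. The eigenvalues found in \cite{LO} then give
$$P(\ell)\equiv\varepsilon(\ell)\,\ell^2\,(1+\ell-\chi(\ell))\pmod5\qquad(\ell>5).$$
For example, $P(7)=p(47)=124754\equiv4$. The residues $0,1,2,3,4$ have densities
$$\frac18,\quad\frac14,\quad\frac3{16},\quad\frac3{16},\quad\frac14.$$
Here the only system of eigenvalues is reducible, and the bound of Theorem \ref{t3} would fail for $r=0$.
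\end{Example}

\section{Generalizations}

The same method shows that different partition numbers in the square class are nearly independent. Let $\mathcal K$ be the set of integers in $[1,K]$ prime to $6$, and put $s=|\mathcal K|$. Let $e(m)$ be the number of positive $n$ prime to $6$ with $2116(nK)^4<m$.

\begin{Theorem}
Suppose $e(m)>s$ for every prime $m\mid M$. Then for any residues $r_k$, the primes $\ell$ satisfying
$$P(Rk\ell)\equiv r_k\pmod M\qquad\text{for all }k\in\mathcal K$$
have density at least $M^{-s}\prod_{m\mid M}(1-m^{s-e(m)})$.
\end{Theorem}

\begin{proof}
Define $\Phi_k$ like $\Phi$, with $\Lambda_m(T)$ replaced by $\varepsilon(k)\Lambda_m(W_kT)$. Then $\Phi_k(\mathrm{Frob}_\ell)\equiv P(Rk\ell)$ for all large $\ell$.

Suppose the elements $c_mW_k$, $k\in\mathcal K$, are linearly independent in $A_m$. Choose $x_1,\dots,x_s\in A_m$ so that the matrix $(\Lambda_m(c_mW_kx_i))$ is invertible modulo $m$. Let $u_1,\dots,u_s$ be the corresponding elements from Lemma \ref{unip}.

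For $\sigma\in\Omega_c$, consider the map
$$(n_1,\dots,n_s)\longmapsto\big(\Phi_k(\sigma u_1^{n_1}\cdots u_s^{n_s})\big)_{k\in\mathcal K}\pmod{m^a}.$$
By \eqref{affine}, it is a polynomial of degree at most one in each variable. Modulo $m$ it is affine and invertible. By Hensel's lemma it permutes $(\Z/m^a)^s$. As before, $(\Phi_k)$ is therefore uniform on $\Omega_c$ whenever the independence condition holds for every $m\mid M$.

The condition fails at $m$ only if $c_mT=0$ for some non-trivial combination $T$ of the $W_k$. There are fewer than $m^s$ such combinations. For each of them, consider the products $TT_n$ with $n$ counted by $e(m)$. They are combinations of the $T_i$ with $i\in I_m$, and their largest indices are distinct. So $|A_mT|\ge m^{e(m)}$ by Theorem \ref{t2}(a).

By \eqref{prob}, the probability that $c_mT=0$ is at most $m^{-e(m)}$. The entries $c_m$ for different $m$ are independent, and the theorem follows.
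\end{proof}

\begin{thebibliography}{99}
\bibitem{AAT} S. Ahlgren, P. B. Allen and S. Tang, \emph{Congruences like Atkin's for the partition function}, arXiv:2112.09481.
\bibitem{ABR} S. Ahlgren, O. Beckwith and M. Raum, \emph{Scarcity of congruences for the partition function}, arXiv:2006.07645.
\bibitem{AB} S. Ahlgren and M. Boylan, \emph{Coefficients of half-integral weight modular forms modulo $\ell^j$}, Math. Ann. 331 (2005).
\bibitem{AO} S. Ahlgren and K. Ono, \emph{Congruences and conjectures for the partition function}, Contemp. Math. 291 (2001).
\bibitem{AS} A. Ash and G. Stevens, \emph{Modular forms in characteristic $\ell$ and special values of their $L$-functions}, Duke Math. J. 53 (1986).
\bibitem{Bo} N. Boston, appendix to B. Mazur and A. Wiles, \emph{On $p$-adic analytic families of Galois representations}, Compositio Math. 59 (1986).
\bibitem{Ca} H. Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. 165 (1994).
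\bibitem{C} D. Choi, \emph{Newman's conjecture for the partition function modulo integers relatively prime to 6}, arXiv:2612.33236.
\bibitem{DDT} H. Darmon, F. Diamond and R. Taylor, \emph{Fermat's last theorem}, Current Developments in Mathematics, 1995.
\bibitem{E} B. Edixhoven, \emph{The weight in Serre's conjectures on modular forms}, Invent. Math. 109 (1992).
\bibitem{G} B. Gross, \emph{On canonical and quasi-canonical liftings}, Invent. Math. 84 (1986).
\bibitem{GZ} B. Gross and D. Zagier, \emph{On singular moduli}, J. Reine Angew. Math. 355 (1985).
\bibitem{LS} S. L\"obrich and M. Schwagenscheidt, \emph{Arithmetic properties of Fourier coefficients of meromorphic modular forms}, Algebra Number Theory 15 (2021).
\bibitem{LO} J. Lovejoy and K. Ono, \emph{Extension of Ramanujan's congruences for the partition function modulo powers of 5}, J. Reine Angew. Math. 542 (2002).
\bibitem{N} M. Newman, \emph{Periodicity modulo $m$ and divisibility properties of the partition function}, Trans. Amer. Math. Soc. 97 (1960).
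\bibitem{O} K. Ono, \emph{Distribution of the partition function modulo $m$}, Ann. of Math. 151 (2000).
\bibitem{Ri} K. Ribet, \emph{On $\ell$-adic representations attached to modular forms}, Invent. Math. 28 (1975).
\bibitem{RS} J. B. Rosser and L. Schoenfeld, \emph{Approximate formulas for some functions of prime numbers}, Illinois J. Math. 6 (1962).
\bibitem{S} J.-P. Serre, \emph{Galois Cohomology}, Springer, 1997.
\bibitem{Y} Y. Yang, \emph{Congruences of the partition function}, arXiv:0904.2530.
\end{thebibliography}

\end{document}
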